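\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}:}

\title{Near-Optimal Explicit Dynamic Colouring of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n$-vertex graph of arboricity at most $\alpha$ that changes by edge insertions and deletions. How many colours are needed to keep a proper colouring stored \emph{explicitly}, with polylogarithmic amortised update time? We show that for every fixed $\alpha\ge1$ the answer is
\[
(\log n)^{\alpha/(\alpha+1)},
\]
up to a factor $O(\log\log n)$. The upper bound is a deterministic algorithm. The lower bound is unconditional, and it also holds for randomised algorithms against an adaptive adversary. Earlier algorithms used $(\log n)^{1-o(1)}$ colours even on forests, and the earlier lower bound did not improve with $\alpha$.

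For planar graphs our algorithm uses $(\log n)^{2/3+o(1)}$ colours. For forests we obtain the whole trade-off between colours and update time, up to logarithmic factors in the exponent. Finally, $O(\alpha\sqrt{\log n})$ colours suffice against an oblivious adversary, so the two kinds of adversary differ already at arboricity two.
\end{abstract}

\section{Introduction and Related Work}

A \emph{$k$-colouring} of an $n$-vertex graph $G=(V,E)$ is a map $V\to\{1,\dots,k\}$. It is \emph{proper} if the two ends of every edge get different values. Sparse graphs need few colours: if $G$ has \emph{arboricity} at most $\alpha$, meaning that its edges split into $\alpha$ forests, then a greedy algorithm finds a proper $2\alpha$-colouring. We study how many colours are needed when the graph keeps changing and the colouring must be kept up to date. Throughout, we write
\[
L=\log n/\log\log n .
\]

\paragraph{Dynamic graphs}
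The graph starts without edges, and each update inserts or deletes one edge. An \emph{explicit} algorithm keeps an array that holds a proper colouring after every update. Its \emph{recourse} is the number of entries it changes, which is a lower bound on its running time. An \emph{implicit} algorithm computes the colour of a vertex only when asked. An \emph{adaptive} adversary may look at the colouring before choosing the next update, while an \emph{oblivious} adversary fixes all updates in advance.

\paragraph{Implicit colouring}
Barba et al.~\cite{BCK} proved that, for constant $k$, an explicit $k$-colouring of a forest requires amortised recourse $\Omega(n^{2/(k(k-1))})$. In response, Henzinger, Neumann and Wiese~\cite{HNW} introduced implicit colouring, and achieved $2^{O(\alpha)}$ colours in polylogarithmic time. Christiansen, Nowicki and Rotenberg~\cite{CNR} reduced this to $O(\alpha^2)$ colours deterministically and $O(\alpha\log\alpha)$ with randomisation. Ghaffari and Grunau~\cite{GG} then reached $O(\alpha)$.

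These algorithms avoid a dependence on $n$ by weakening the output. A single update may change the colours of almost all vertices, and the user is not told which ones changed. This does not suffice when a colour stands for a resource that has to be reassigned, or when another dynamic algorithm runs on top of the colouring.

\paragraph{Explicit colouring}
For the original problem, the dependence on $n$ has remained open. With polylogarithmic update time, Solomon and Wein~\cite{SW} maintain $O(\alpha\log^2 n)$ colours, and Henzinger et al.~\cite{HNW} maintain $O(\alpha\log n)$. The bucket algorithm of~\cite{BCK}, run on a low out-degree orientation, gives $O(\alpha L)$ colours (Lemma~\ref{lem:buckets}). To our knowledge no algorithm with $o(L)$ colours was known, even for forests. The lower bound of~\cite{BCK} becomes polylogarithmic at about $\sqrt L$ colours, and it makes no use of arboricity above one.

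\subsection{Our Results}

We close this gap up to a factor $O(\log\log n)$. For every fixed $\alpha\ge1$ we give:
\begin{itemize}
\item a deterministic explicit algorithm with $O(L^{\alpha/(\alpha+1)}\log\log n)$ colours and polylogarithmic amortised update time (Theorem~\ref{thm:main}); on planar graphs it uses $O(L^{2/3}\log\log n)$ colours;
\item a proof that $\Omega(L^{\alpha/(\alpha+1)})$ colours are necessary for polylogarithmic amortised recourse against an adaptive adversary (Corollary~\ref{cor:lower}).
\end{itemize}
Two further algorithms complement these bounds:
\begin{itemize}
\item a deterministic explicit $k$-colouring of forests in amortised time $n^{O(\log^4k/k^2)}$, for all $2\le k\le\sqrt{\log n}$ (Theorem~\ref{thm:forest});
\item a randomised explicit $O(\alpha\sqrt{\log n})$-colouring against an oblivious adversary, with expected amortised update time polynomial in $\alpha$ and $\log n$ (Theorem~\ref{thm:oblivious}).
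\end{itemize}

\paragraph{Strengths and limitations}
The first two results determine the exponent of $\log n$ for each arboricity. It is $1/2$ for forests, $2/3$ for arboricity two, and tends to $1$. The third result shows that the exponent $1/k^2$ in the forest bound of~\cite{BCK} is right up to logarithmic factors. The fourth shows that the lower bound needs its adaptive adversary when $\alpha\ge2$.

Our algorithms are amortised and are given $\alpha$ in advance. The exponent in the polylogarithmic update time is an absolute constant, but we have not tried to make it small. We do not determine the optimal exponent of $\log n$ for planar graphs, which lies between $1/2$ and $2/3$, nor the optimal exponent against oblivious adversaries.

\subsection{Overview of Techniques}

Orient the edges so that all out-degrees are constant. We arrange the updates into about $L$ \emph{rounds} of rapidly decreasing size. Giving each round its own palette recovers the known bound. To do better, rounds must share palettes. The obstacle is a vertex $v$ with many in-neighbours: once they carry all the colours of a palette, $v$ cannot use that palette without expensive recolouring.

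Let the \emph{level} of $v$ be, roughly, the logarithm of the number of in-neighbours of $v$ waiting for a colour in the current round. There are two ways to protect $v$. First, vertices of level $j$ are so rare that we can leave them uncoloured for $j$ rounds. A palette that goes out of use within that time cannot harm them. Second, $v$ can keep its in-neighbours in one group per level, with few colours in each group. A palette somewhat larger than the number of levels then always has room for $v$.

Almost every vertex has at most $\alpha$ out-neighbours that need protection. Divide the levels into $\alpha+1$ ranges, with cut points $m,m^2,\dots,m^{\alpha}$, where $m^{\alpha+1}\approx L$. Some range, say $[m^i,m^{i+1})$, contains none of these out-neighbours. We colour the vertex from a palette of about $m^i$ colours that is replaced every $m^{i+1}$ rounds. Out-neighbours above the range are protected in the first way, and those below it in the second. In total we use about $L/m=L^{\alpha/(\alpha+1)}$ colours.

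The main difficulty is that keeping a group on few colours requires recolouring it. Two out-neighbours of the same vertex could keep undoing each other's work. We choose the empty range so that the range just below it holds at most one out-neighbour, and only that one may ask for a new palette colour. The others lie in lower ranges, so they can tolerate $m$ times as many colours per group. They stay within this allowance by moving old in-neighbours to colours that are no longer given to uncoloured vertices.

For the lower bound we build on the adversary of~\cite{BCK}. A vertex with many neighbours of colour $c$ is in effect barred from $c$. If vertices barred from a set $S$ are attached as leaves to other vertices barred from $S$, the latter become barred from one more colour. With arboricity $\alpha$, each leaf can have $\alpha$ parents of very different degrees, and all of them become barred from the \emph{same} colour. Parents of small degree are a cheap source of new leaves, and parents of large degree are used only now and then to replenish them. The schedule resembles checkpointing in reverse-mode differentiation~\cite{Gri}, and it produces the same scales $m,m^2,\dots,m^\alpha$ as the algorithm.

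\subsection{Further Related Work}

Our rounds are a form of the logarithmic method of Bentley and Saxe~\cite{BS}, which also underlies~\cite{BCK}. Solomon and Wein~\cite{SW} combine an improper colouring with a second colouring of the remaining low-degree graph, and we do the same. Giving special treatment to a vertex once many of its in-neighbours are coloured is central to~\cite{CNR,GG}. For $(\Delta+1)$-colouring against an adaptive adversary, where $\Delta$ is the maximum degree, see the recent papers~\cite{AY,GH}.

\section{Preliminaries}

Logarithms are binary unless a base is shown, and $n$ is assumed to be large. An amortised bound $R$ means that any $U$ updates cost at most $RU+C$, where $C$ may depend on $n$ but not on $U$. In our algorithms, $C$ pays for initialisation.

\begin{theorem}[Brodal and Fagerberg~\cite{BF}]\label{thm:orient}
Given $\alpha$, one can deterministically maintain an orientation with out-degree at most $d=O(\alpha)$ of a dynamic graph whose arboricity never exceeds $\alpha$, in amortised time $O(\alpha+\log n)$ per update.
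\end{theorem}

After each edge update we pass on the net change of this orientation as a list of \emph{arc updates}, with all deletions first. Every intermediate digraph is then contained in the old or the new orientation. So we may treat the input as a dynamic digraph of out-degree at most $d$, with $O(\alpha+\log n)$ arc updates per edge update, amortised.

The exponent that we obtain depends on the following notion of sparsity, which is inherited by subgraphs.

\begin{definition}
A graph is \emph{$(p,\kappa)$-thin} if, for every $H\subseteq V$, at most $\kappa|H|$ vertices outside $H$ have more than $p$ neighbours in $H$.
\end{definition}

\begin{observation}\label{obs:thin}
Graphs of arboricity at most $\alpha$ are $(\alpha,\alpha)$-thin. Planar graphs are $(2,2)$-thin.
\end{observation}
\begin{proof}
Let $X$ be the set of vertices in question, and count the edges between $X$ and $H$. In the first case $(\alpha+1)|X|\le\alpha(|X|+|H|)$. In the second case these edges form a bipartite planar graph, so $3|X|\le2(|X|+|H|)$.
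\end{proof}

\subsection{Tools for Explicit Algorithms}

A colouring has \emph{defect} at most $\Delta$ if each vertex has at most $\Delta$ neighbours of its own colour. We write $\log^{(r)}$ for the $r$-fold iterated logarithm, taken to be at least $1$. The next lemma applies the colour reduction of~\cite{CV,GPS}. The one after it is the big-buckets algorithm of~\cite{BCK}. Both are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:defect}
Let $d$ and $r$ be constants and let $\Delta\ge2$. Suppose that, for a dynamic digraph of out-degree at most $d$, we explicitly maintain a $k_0$-colouring $\psi$ of defect at most $\Delta$ and a proper $K$-colouring $\varphi_0$. Then we can explicitly maintain a proper colouring with $k_0\cdot O(\log^{(r)}K)^d$ colours. The extra time is $\Delta^{O(r)}$ per arc update and per changed entry of $\psi$ or $\varphi_0$.
\end{lemma}

\begin{lemma}\label{lem:buckets}
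Let $\ell\ge1$ be an integer, and let $B$ be a changing set of vertices in a dynamic digraph of out-degree at most $d$. Suppose that whenever an arc with tail in $B$ is inserted, its tail is removed from $B$ and possibly inserted again. Then we can explicitly maintain a proper $O(d\ell)$-colouring of $G[B]$, in amortised time $O(d\ell n^{1/\ell})$ per insertion into $B$ and $O(1)$ per removal.
\end{lemma}

\section{Deterministic $(\log n)^{\alpha/(\alpha+1)+o(1)}$ colouring}\label{sec:upper}

\begin{theorem}\label{thm:main}
Fix positive integers $\alpha,p,\kappa$. For a dynamic graph that always has arboricity at most $\alpha$ and is always $(p,\kappa)$-thin, a deterministic algorithm maintains an explicit proper colouring with
\[
O\big((\log n)^{p/(p+1)}(\log\log\log n)^{O(\alpha)}\big)\le O\big(L^{p/(p+1)}\log\log n\big)
\]
colours in amortised update time $(\log n)^{O(1)}$.
\end{theorem}

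By Observation~\ref{obs:thin} we may always take $p=\alpha$, and we may take $p=2$ for planar graphs. Most of this section constructs a colouring of polylogarithmic defect. Lemma~\ref{lem:defect} then makes it proper.

\subsection{Description of the algorithm}

\paragraph{Rounds}
Let $\rho=2d(\lceil\log n\rceil+\kappa+3)$ and $T=\lceil\log_\rho n\rceil$. Then
\begin{equation}\label{eq:rho}
\rho^T\ge n\qquad\text{and}\qquad\rho\ge2d(T+\kappa+3).
\end{equation}
Put $M_t=4\rho^{T-t+1}$.

Split the arc updates into \emph{epochs} of length $\rho^T$. Suppose that $x<\rho^T$ updates of the current epoch have arrived. Write $x=\sum_{t=1}^Tx_t\rho^{T-t}$ with digits $0\le x_t<\rho$. Cut these updates into consecutive \emph{batches} $1,\dots,T$, where batch $t$ has length $x_t\rho^{T-t}$. It involves at most $M_t/2$ vertices. Batch $0$ is empty.

The algorithm always holds the result of running rounds $0,1,\dots,T$, described below. Round $0$ starts from the digraph at the beginning of the epoch, with all vertices uncoloured, and round $t$ processes batch $t$. Each round logs its memory writes. When $x$ increases and $x_t$ is the most significant digit that changes, we undo rounds $T,T-1,\dots,t$ and run them again on the new batches. At the end of an epoch we start afresh. Thus round $t$ is run once per $\rho^{T-t}$ arc updates. From now on we consider a single run of rounds $0,\dots,T$.

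\paragraph{Blocks and palettes}
Let $h=\lceil4\log\rho\rceil$, and let $m$ be the least positive integer with $m^{p+1}h^p\ge T+1$. Note that $m\le T+1$. Put
\[
w_0=0,\qquad w_i=m(mh)^{i-1}\quad(1\le i\le p+1).
\]
For $i\ge1$, an \emph{$i$-block} is a set of rounds of the form $\{bw_i,\dots,(b+1)w_i-1\}$, with $b$ an integer. The blocks are nested, and the first $(p+1)$-block contains all rounds. We use the following colours, all distinct:
\begin{itemize}
\item one \emph{safe colour} for each $1$-block;
\item for each $1\le i\le p$ and each $(i+1)$-block, an \emph{$i$-palette} of $4hw_i$ colours;
\item one spare colour, given to the vertices that are uncoloured after round $T$.
\end{itemize}
At most $(mh)^{p+1-i}$ of the $i$-blocks meet $\{0,\dots,T\}$. So the number of colours is
\begin{equation}\label{eq:colours}
k_0\le(4p+1)(mh)^p+1 .
\end{equation}
The \emph{current} $i$-palette is that of the $(i+1)$-block containing the current round.

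\paragraph{Ranks and classes}
The \emph{rank} of an integer $j\ge0$ is the largest $i\in\{0,\dots,p\}$ with $w_i\le j$. The following lemma decides which palette a vertex uses.

\begin{lemma}\label{lem:class}
For every list of at most $p$ ranks there is an $i\in\{0,\dots,p\}$ such that $i$ does not occur in the list and $i-1$ occurs at most once.
\end{lemma}
\begin{proof}
Otherwise $0$ occurs, and for each absent $i\in\{1,\dots,p\}$ the value $i-1$ occurs at least twice. Assign to each absent value a second occurrence of its predecessor, and to each other value its first occurrence. This gives $p+1$ distinct entries of the list, a contradiction.
\end{proof}

We call the least such $i$ the \emph{class} of the list.

\paragraph{Files and locks}
An uncoloured vertex is called \emph{blank}. It leaves this state by being \emph{born}, at which point it receives a class. The birth round and the class of a vertex always refer to its latest birth.

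Every vertex $v$ \emph{keeps} a \emph{file} $F(v,j)$ for each $0\le j\le T$. This is a set of in-neighbours of $v$, called its \emph{members}, and it is empty before round $0$. The rank of the file is the rank of $j$. To \emph{blank} a vertex means to erase its colour and remove it from all files of which it is a member. The files that it keeps are not affected. A vertex can also be \emph{locked} for some rounds, during which it cannot be born.

\paragraph{Round $t$}
\begin{enumerate}
\item \emph{Start.} Apply batch $t$, and blank both ends of every arc that it inserts or deletes. Let $A$ be the set of vertices that are blank now. Let $a(v)$ be the number of in-neighbours of $v$ in $A$.

\item \emph{Lock.} Call $v$ \emph{heavy} if $a(v)\ge\rho^2$. A heavy vertex has \emph{level} $j(v)=\lfloor\log_\rho a(v)\rfloor-2$, and its file $F(v,j(v))$ is \emph{open} in this round. Blank every heavy vertex $v$ and lock it for rounds $t,\dots,t+j(v)$. Earlier locks remain in force, and $A$ is not changed.

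\item \emph{Evict.} Take every member of an open file that was born before the current $1$-block. Remove it from all files, and give it the safe colour of the $1$-block in which it was born.

\item \emph{Birth.} Every $u\in A$ that is not locked and has at most $p$ heavy out-neighbours is born. It joins the open file of each heavy out-neighbour. Its class is the class of the list of ranks of these files. If its class is $0$, it receives the safe colour of the current $1$-block.

\item \emph{Draw.} A colour is \emph{forbidden} for $u$ if, at the start of this step, it is the colour of a member of a file kept by $u$. For $1\le i\le p$, let $C_i$ consist of the vertices of class $i$ that were just born or are members of an open file of rank $i-1$. For each $i$, repeat the following $h$ times:
\begin{quote}
Choose the colour of the current $i$-palette that is forbidden for the fewest vertices of $C_i$. Give it to all vertices of $C_i$ for which it is not forbidden, and remove them from $C_i$.
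\end{quote}
Then blank the vertices that remain in $C_i$.

\item \emph{Clean.} Blank every vertex that has more than $\rho^4$ in-neighbours among the vertices given a colour in Steps 3--5 of this round.
\end{enumerate}

\subsection{Analysis}

We show that Step 5 rarely fails, then that few vertices stay blank, and finally that the defect is small.

Three facts follow directly from the description. A locked vertex is blank. A vertex joins files only at birth, and it leaves them only when it is evicted or blanked. A vertex of class $i$ is a member of no file of rank $i$, and of at most one file of rank $i-1$.

\begin{lemma}\label{lem:files}
Every file $F=F(v,j)$ has the following properties.
\begin{enumerate}
\item[(a)] Its members were all born in one $1$-block, and $|F|\le m\rho^{j+3}$.
\item[(b)] For $i\ge1$, its members of class $i$ carry at most $mh$ colours.
\item[(c)] If $F$ has rank $i-1$, then at the start of any Step 5 its members of class $i$ carry at most $h$ colours.
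\end{enumerate}
\end{lemma}
\begin{proof}
Members are added only when $F$ is open, after Step 3 has removed all members born in earlier $1$-blocks. Each of the $m$ rounds of a $1$-block adds at most $a(v)<\rho^{j+3}$ members. This proves (a).

Every vertex of $C_i$ was born in the current $1$-block, again by Step 3. So a member of class $i$ received its colour during the $1$-block of its birth. Each round uses at most $h$ colours for class $i$, and (b) follows from (a).

For (c), ignore the members that were just born, since they have no colour yet. If any others of class $i$ exist, let $s$ be the last earlier round in which $F$ was open. They all belonged to $C_i$ in round $s$, and each received one of the $h$ colours chosen then. None has been in $C_i$ in a round between $s$ and the current one, because $F$ is its only file of rank $i-1$.
\end{proof}

\begin{lemma}\label{lem:forbidden}
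For each $u\in C_i$, at most half of the current $i$-palette is forbidden. Hence Step 5 blanks at most a $\rho^{-4}$ fraction of $C_i$.
\end{lemma}
\begin{proof}
Suppose that a member $z$ of $F(u,j)$ has a colour from the current $i$-palette. Then $z$ has class $i$ and was born in the current $(i+1)$-block. In its birth round, $u$ was heavy with level $j$.

The rank of $j$ is not $i$, since $z$ has class $i$. If the rank were larger than $i$, then $j\ge w_{i+1}$, and $u$ would be locked until the end of the current $(i+1)$-block. But no vertex of $C_i$ is locked. So the rank of $j$ is at most $i-1$.

The vertex $u$ keeps at most $w_i$ files of rank $i-1$, and at most $w_{i-1}$ files of smaller rank. By Lemma~\ref{lem:files}(b) and (c), the number of forbidden colours in the palette is at most
\[
hw_i+mhw_{i-1}\le2hw_i .
\]
By averaging, each repetition in Step 5 finds a colour that is forbidden for at most half of the remaining vertices. Finally, $2^{-h}\le\rho^{-4}$.
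\end{proof}

\paragraph{The number of blank vertices}
The next lemma is what keeps the rounds cheap.

\begin{lemma}\label{lem:blank}
In round $t$ we have $|A|\le M_t$, and at most $\rho^2M_t$ vertices are evicted, born or placed in a set $C_i$. At most $M_{t+1}/2$ vertices are blank at the end of the round.
\end{lemma}
\begin{proof}
We use induction on $t$. For $t=0$ we have $|A|=n\le M_0$. For $t\ge1$, the previous round and the batch each contribute at most $M_t/2$ vertices to $A$. So $|A|\le M_t$, and therefore $\sum_va(v)\le dM_t$.

By Lemma~\ref{lem:files}(a), the open file of a heavy vertex $v$ has at most $m\rho^{j(v)+3}\le m\rho\,a(v)$ members. Every vertex that is evicted, born or placed in some $C_i$ lies in $A$ or was in an open file at the start of Step 3. There are at most $(1+m\rho d)M_t$ such vertices. This is at most $\rho^2M_t$, as $\rho\ge2md$ by~\eqref{eq:rho}.

A vertex that is blank at the end of the round is of one of four kinds.
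\begin{itemize}
\item It is locked in round $t$; this includes all heavy vertices. Then for some $s\le t$ it had $a(v)\ge\rho^{t-s+2}$ in round $s$. For each $s$ there are at most $dM_s/\rho^{t-s+2}=dM_t/\rho^2$ such vertices.
\item It lies in $A$, is not heavy, and has more than $p$ heavy out-neighbours. There are at most $dM_t/\rho^2$ heavy vertices, so thinness allows at most $\kappa dM_t/\rho^2$ of these.
\item It was blanked in Step 5. By Lemma~\ref{lem:forbidden} there are at most $M_t/\rho^2$ of these.
\item It was blanked in Step 6. At most $d\rho^2M_t$ arcs leave the vertices that were given a colour, so there are at most $dM_t/\rho^2$ of these.
\end{itemize}
By~\eqref{eq:rho}, the total is at most $d(T+\kappa+3)M_t/\rho^2\le M_t/(2\rho)=M_{t+1}/2$.
\end{proof}

In particular, at most $M_{T+1}/2=2$ vertices receive the spare colour.

\paragraph{The defect}
It remains to count the conflicts that the algorithm tolerates.

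\begin{lemma}\label{lem:smalldefect}
The colouring after round $T$ has defect at most $\rho^5$.
\end{lemma}
\begin{proof}
Let $v$ have a colour $c$ other than the spare colour, and let $\beta$ be its birth round. Consider an in-neighbour $u$ of colour $c$. Let $s'$ be the birth round of $u$, and let $s\ge s'$ be the last round in which $u$ was given a colour. The arc $uv$ has been present since Step 1 of round $s'$, because an update to it would have blanked $u$.

\emph{Case 1: $s\ge\beta$.} The vertex $v$ was not blanked in Step 6 of round $s$. So there are at most $\rho^4$ such $u$ for each $s$.

\emph{Case 2: $v$ was not heavy in round $s'$.} Since $u\in A$ in that round, there are at most $\rho^2$ such $u$ for each $s'$.

\emph{Case 3: $s<\beta$, and $v$ was heavy in round $s'$.} Then $u$ joined a file kept by $v$. We show that this case cannot occur.

Suppose that $c$ belongs to a palette. Then $u$ has not been evicted since its birth, so it has been a member of that file, with colour $c$, ever since round $s$. The vertex $v$ received $c$ in Step 5 of a round later than $s$. But $c$ was forbidden for $v$ at that time.

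Suppose instead that $c$ is the safe colour of a $1$-block $B$. Then both $u$ and $v$ were born in $B$. Since $s'\le s<\beta$, round $s$ lies in $B$ too. A vertex is never evicted during the $1$-block of its birth, so $u$ has class $0$. Hence the level of $v$ in round $s'$ had rank at least $1$. So $v$ was locked from round $s'$ to the end of $B$, contradicting its birth in round $\beta$.

Including its out-neighbours, $v$ has at most $d+(T+1)(\rho^4+\rho^2)$ neighbours of colour $c$. This is at most $\rho^5$ by~\eqref{eq:rho}.
\end{proof}

\subsection{Combining everything}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $(T+1)h=O(\log n)$ and $h=O(\log\log n)$. Hence
\[
mh\le((T+1)h)^{1/(p+1)}+h=O\big((\log n)^{1/(p+1)}\big),
\]
and~\eqref{eq:colours} gives $k_0=O((\log n)^{p/(p+1)})$.

We store the blank vertices and the files as doubly linked lists. Each vertex has pointers to its at most $p$ file entries, and records the last round for which it is locked. For each vertex $v$ and colour $c$, we store how many members of the files kept by $v$ have colour $c$. Blanking or recolouring a vertex then takes $O(p)$ time, and testing whether a colour is forbidden takes $O(1)$ time. The counts in Steps 1 and 6 are found by scanning out-arcs. Step 5 takes $O(hk_0)$ time per vertex of $C_i$.

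By Lemma~\ref{lem:blank}, running round $t$ and later undoing it takes time $M_t\rho^{O(1)}$. This happens once per $\rho^{T-t}$ arc updates, and there are $T+1\le\rho$ rounds. So the amortised time per arc update is $\rho^{O(1)}$, which also bounds the number of changed colours.

Apply Lemma~\ref{lem:defect} with $\Delta=\rho^5$ and $r=3$, taking the vertex labels as the fixed colouring $\varphi_0$. This gives a proper colouring with $k_0\cdot O(\log\log\log n)^d$ colours, in amortised time $\rho^{O(1)}$ per arc update. Since $\rho=O(\log n)$ and $d=O(\alpha)$, Theorem~\ref{thm:orient} completes the proof.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\alpha\ge1$, $m\ge2$, $k=m^\alpha$ and $Z\ge16k^2$ be integers, and let $n\ge2Z^{(\alpha+1)mk}$. An adaptive adversary can keep the arboricity of an $n$-vertex graph at most $\alpha$ and force every explicit $k$-colouring algorithm to have amortised recourse at least $Z/(256k^5)$.
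\end{theorem}

The adversary looks only at the current colouring, and the bound holds for every outcome of the algorithm's random choices. Here is what it implies for fast algorithms.

\begin{corollary}\label{cor:lower}
For fixed $\alpha$, an explicit algorithm with polylogarithmic amortised recourse against an adaptive adversary needs $\Omega(L^{\alpha/(\alpha+1)})$ colours. For $\alpha\ge\log\log n$ it needs $\Omega(L/\log L)$ colours.
\end{corollary}
\begin{proof}
Suppose that the recourse is at most $\log^cn$. Let $Z=\lceil257\log^{c+5}n\rceil$ and $\lambda=\log(n/2)/\log Z=\Theta(L)$. If $(\alpha+1)m^{\alpha+1}\le\lambda$, then $k=m^\alpha\le\log n$, and Theorem~\ref{thm:lower} rules out $k$ colours. For fixed $\alpha$, take the largest such $m$. For the second claim, take $m=2$ and use the largest arboricity $\alpha'$ with $(\alpha'+1)2^{\alpha'+1}\le\lambda$. It satisfies $\alpha'\le\log\log n$.
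\end{proof}

\paragraph{The schedule}
For $0\le j<k$ define
\[
x_i(j)=m^i-(j\bmod m^i),\qquad W_j=\{x_1(j),\dots,x_\alpha(j)\},
\]
and let $W_k=\emptyset$. Thus $x_i$ repeatedly counts down from $m^i$ to $1$. When the adversary works on its $(j+1)$st colour, each leaf will have one parent with $Z^w$ new leaves for each $w\in W_j$.

\begin{lemma}\label{lem:schedule}
For $j<k$, every $w'\in W_{j+1}\cup\{0\}$ is smaller than some element of $W_j$. Let $\sigma_j(w')$ be the least such element, and let $\tau_j=\max_{w'}(\sigma_j(w')-w')$. Then $\sum_{j<k}\tau_j\le\alpha mk$.
\end{lemma}
\begin{proof}
Let $r\le\alpha-1$ be the largest integer such that $m^r$ divides $j+1$. We claim that $\tau_j\le m^{r+1}$. If $j+1=k$, then $W_j=\{1\}$ and $\tau_j=1$. Otherwise $x_i(j+1)=x_i(j)-1$ for all $i>r$, so these elements have gap $1$. The other elements of $W_{j+1}\cup\{0\}$ are at most $m^r$. Since $x_{r+1}(j+1)$ is a positive multiple of $m^r$, we have
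\[
m^r\le x_{r+1}(j+1)<x_{r+1}(j)\le m^{r+1}.
\]
This proves the claim. Each $r\in\{0,\dots,\alpha-1\}$ arises for at most $k/m^r$ values of $j$, and so contributes at most $mk$ to the sum.
\end{proof}

Put $N_k=Z^k$ and $N_j=Z^{\tau_j+1}N_{j+1}$. Then $N_0\le Z^{2k+\alpha mk}\le n/2$. Every $w\in W_j$ is at most $k$, so $N_j/Z^w$ is a positive integer.

\begin{definition}
A \emph{$j$-position} consists of an oriented graph on $V$, a proper $k$-colouring $\chi$, a set $S$ of $j$ colours, and disjoint vertex sets $P_w$ for $w\in W_j\cup\{0\}$, such that:
\begin{enumerate}
\item[(i)] the orientation is acyclic, all out-degrees are at most $\alpha$, and the vertices of the sets $P_w$ have out-degree $0$;
\item[(ii)] $|P_w|=N_j/Z^w$;
\item[(iii)] every $v\in P_w$ has at least $Z^{w+1}/(8k)$ in-neighbours of each colour in $S$.
\end{enumerate}
\end{definition}

The empty graph with any colouring admits a $0$-position, since $\sum_wN_0/Z^w\le2N_0\le n$. No $k$-position exists, because a vertex of $P_0$ would have neighbours of all $k$ colours.

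\paragraph{Barring one more colour}
From a $j$-position with $j<k$, the adversary inserts a set $E_j$ of arcs. For each $w\in W_j$ it splits $P_0$ into $|P_w|$ groups of size $Z^w$, and directs arcs from each group to its own vertex of $P_w$. So $|E_j|\le\alpha N_j$. The orientation stays acyclic with out-degree at most $\alpha$, which implies that the arboricity is at most $\alpha$. Let $Q=Z/(128k^4)$, and note that $\alpha\le k$.

\begin{lemma}\label{lem:step}
Let $\chi'$ be a proper $k$-colouring of the graph after $E_j$ is inserted. If $\chi'$ differs from $\chi$ on at most $Q|E_j|$ vertices, then the new graph with $\chi'$ admits a $(j+1)$-position.
\end{lemma}
\begin{proof}
Call $v\in P_w$ \emph{damaged} if more than $Z^{w+1}/(16k)$ of its old in-neighbours changed colour. At most $Q\alpha N_j$ vertices changed colour, and each has at most $\alpha$ out-neighbours. So the number of damaged vertices in $P_w$ is at most
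\[
\frac{16k\,Q\alpha^2N_j}{Z^{w+1}}\le\frac{|P_w|}{8k}.
\]
Under $\chi'$, an undamaged vertex of $P_w$ still has at least $Z^{w+1}/(16k)>0$ in-neighbours of each colour in $S$. In particular, at least half of $P_0$ has colours outside $S$. So some colour $c\notin S$ appears on at least $N_j/(2k)$ vertices of $P_0$.

Fix $w\in W_j$. The groups containing fewer than $Z^w/(4k)$ vertices of colour $c$ account for at most $N_j/(4k)$ of those vertices. Hence at least $|P_w|/(4k)$ groups contain at least $Z^w/(4k)$ vertices of colour $c$. Discarding damaged vertices leaves a set $P_w^*\subseteq P_w$ with $|P_w^*|\ge|P_w|/(8k)$. Each vertex of $P^*_w$ has at least $Z^w/(8k)$ in-neighbours of every colour in $S\cup\{c\}$.

For each $w'\in W_{j+1}\cup\{0\}$, choose the new set $P'_{w'}$ inside $P^*_w$, where $w=\sigma_j(w')$. The required size is
\[
N_{j+1}/Z^{w'}=N_j/Z^{\tau_j+1+w'}\le|P_w|/Z .
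\]
There are at most $\alpha+1$ new sets and $(\alpha+1)/Z\le1/(8k)$, so they can be chosen disjoint. Their vertices still have out-degree $0$. Property (iii) holds for $S\cup\{c\}$ because $w'+1\le w$.
\end{proof}

\paragraph{Repeating the attack}
As in~\cite{BCK}, the adversary takes back its latest edges whenever the algorithm has paid enough for them.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The adversary keeps a counter $j$, initially $0$. The current graph is $E_0\cup\dots\cup E_{j-1}$. For each $i<j$, the adversary remembers the $i$-position from which $E_i$ was built, including its colouring $\chi_i$. It repeats the following forever, where $\chi$ denotes the current colouring.
\begin{itemize}
\item Suppose that $j=0$, or that $\chi$ differs from $\chi_{j-1}$ on at most $Q|E_{j-1}|$ vertices. Then the current graph with $\chi$ admits a $j$-position, by Lemma~\ref{lem:step} if $j>0$. Hence $j<k$. The adversary remembers this position, inserts $E_j$, and increments $j$.
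\item Otherwise it deletes $E_{j-1}$ and decrements $j$.
\end{itemize}
Whenever a set $E$ is deleted, more than $Q|E|$ colour changes have happened since its insertion began. At most $k$ sets are present at once, so each change is counted for at most $k$ sets. Suppose that $U$ updates have been made at the end of some iteration. At most $\alpha n$ edges are present, so the deleted sets have total size at least $(U-\alpha n)/2$. The total recourse is therefore at least $Q(U-\alpha n)/(2k)$. As $U$ grows without bound, the amortised recourse is at least $Q/(2k)=Z/(256k^5)$.
\end{proof}

\section{Deterministic $k$-colouring of forests}

The algorithm of Section~\ref{sec:upper} uses $\Theta(\log\rho)$ colours in each round, which is too many when $\rho$ is a power of $n$. For forests, we can avoid this cost.

\begin{theorem}\label{thm:forest}
For $2\le k\le\sqrt{\log n}$, a deterministic algorithm maintains an explicit proper $k$-colouring of a dynamic forest in amortised update time $n^{O(\log^4k/k^2)}$.
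\end{theorem}
\begin{proof}
Let $T=\lfloor\varepsilon k^2/\log^4k\rfloor$ for a small constant $\varepsilon>0$. If $T<2$, then $k$ is bounded by a constant, and we simply recompute a $2$-colouring after every update. Otherwise let $\rho=\lceil n^{1/T}\rceil$ and $p=\kappa=1$. Since $T=O(\log n/(\log\log n)^4)$, we have $\rho\ge\log^2n$, and~\eqref{eq:rho} holds.

We run the algorithm of Section~\ref{sec:upper} with $w_1=m=\lceil\sqrt{T+1}\rceil$ and $w_2=m^2$, changing only the palette and Step 5. The single $1$-palette now consists of the triples $(j,y,b)$, where $0\le j<m$, $y$ is a bit position for the numbers $0,\dots,T$, and $b\in\{0,1\}$.

The class of a list is the least admissible value. So a vertex has class $1$ only if it joins exactly one file at birth and that file has rank $0$. Hence every $u\in C_1$ in round $t$ lies in a unique open file $F(v,j)$, and $j<m$. Let $s$ be the last round in which $u$'s own file $F(u,j)$ was open. Then $s<t$, as $u$ is not heavy now. If that file was never open, let $s\ne t$ be any round number. Choose a position $y$ at which $s$ and $t$ differ, and give $u$ the colour $(j,y,t[y])$, where $t[y]$ is bit $y$ of $t$.

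This colour is not forbidden for $u$. Indeed, each member of $F(u,j)$ with a palette colour received it in round $s$, so its colour has the form $(j,y',s[y'])$. Palette colours in the other files kept by $u$ have a different first coordinate. So Step 5 blanks no vertex. With this in place of Lemma~\ref{lem:forbidden}, the proofs of Lemmas~\ref{lem:files}(a), \ref{lem:blank} and~\ref{lem:smalldefect} apply unchanged. We obtain a colouring with $O(\sqrt T\log T)$ colours and defect at most $\rho^5$, in amortised time $\rho^{O(1)}$ per arc update.

Maintain a proper $O(T)$-colouring $\varphi_0$ by Lemma~\ref{lem:buckets}, with $B=V$ and $\ell=T$. Lemma~\ref{lem:defect} with $r=2$ now gives a proper colouring with
\[
O(\sqrt T\log T)\cdot O(\log^{(2)}T)^d=O(\sqrt T\log^2T)
\]
colours. This is at most $k$ if $\varepsilon$ is small enough. The amortised update time is $\rho^{O(1)}\log n=n^{O(1/T)}$.
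\end{proof}

\section{Randomised $O(\alpha\sqrt{\log n})$ colouring}

Finally, we show that an oblivious adversary is weaker. We use the random colour trials of Ghaffari and Lymouri~\cite{GL}, which were brought to the dynamic setting in~\cite{CNR}. The new observation is that these trials fail so rarely that the failures can be handed to a slow algorithm with few colours.

\begin{theorem}\label{thm:oblivious}
Given any $\alpha$, a randomised algorithm maintains an explicit proper $O(\alpha\sqrt{\log n})$-colouring of a dynamic graph of arboricity at most $\alpha$. Against an oblivious adversary, its expected amortised update time is $O(\alpha(\alpha+\log n)\sqrt{\log n})$.
\end{theorem}
\begin{proof}
Let $\ell=\lceil\sqrt{\log n}\rceil$. At the start, each vertex $v$ draws independent uniform values $r_1(v),\dots,r_\ell(v)\in\{1,\dots,2d\}$, which never change. A vertex $u$ is \emph{lucky} if there is an $i$ such that $r_i(u)\ne r_i(v)$ for all out-neighbours $v$. It then takes the colour $(i,r_i(u))$ for the least such $i$. Adjacent lucky vertices have different colours. The other vertices form a set $B$, which we colour from a separate palette by Lemma~\ref{lem:buckets}. In total we use $O(d\ell)$ colours.

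An arc update affects the luck and the trial colour of its tail only. We remove the tail from $B$ if it is there, re-evaluate it in time $O(d\ell)$, and insert it into $B$ if it is not lucky. The adversary is oblivious and the orientation is deterministic, so the arc updates are independent of the random values. Hence an insertion into $B$ happens with probability at most $2^{-\ell}\le n^{-1/\ell}$. The expected amortised time per arc update is thus $O(d\ell)$, and Theorem~\ref{thm:orient} gives the stated bound.
\end{proof}

For $\alpha=2$, this algorithm uses $O(\sqrt{\log n})$ colours in polylogarithmic time. With that many colours, Theorem~\ref{thm:lower} applies with $m=O(\log^{1/4}n)$, and an adaptive adversary forces amortised recourse $2^{\Omega(\log^{1/4}n)}$.

\appendix
\section{Removing the Defect, and Buckets}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
Let $D$ be the digraph of arcs whose ends agree in $\psi$. Its maximum degree is at most $\Delta$. Every vertex orders its out-neighbours in $D$ by label.

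Given a proper $K_i$-colouring $\varphi_i$ of $D$, written in binary, let $\varphi_{i+1}(u)$ be the following list of $d$ pairs. If $u$ has an $x$th out-neighbour $v$, the $x$th pair is $(y,b)$, where $y$ is the first position at which $\varphi_i(u)$ and $\varphi_i(v)$ differ and $b$ is bit $y$ of $\varphi_i(u)$. Otherwise the pair is $(0,b)$, where $b$ is bit $0$ of $\varphi_i(u)$.

If $v$ is the $x$th out-neighbour of $u$, then their $x$th pairs differ, since otherwise $\varphi_i(u)$ and $\varphi_i(v)$ would agree in bit $y$. So $\varphi_{i+1}$ is a proper colouring of $D$ with $(2\lceil\log K_i\rceil)^d$ colours. It follows that $\varphi_r$ uses $O(\log^{(r)}K)^d$ colours. We output the pair $(\psi,\varphi_r)$.

To maintain $D$, each vertex keeps its in-neighbours in lists indexed by their $\psi$-colour. This costs $O(d)$ per change of $\psi$. Each such change accounts for at most $2\Delta$ changed arcs of $D$, which can be read from the old and new lists and from the out-arcs of the vertex. The values $\varphi_1(u),\dots,\varphi_r(u)$ can change only if $u$ reaches, within $r$ steps in the new $D$, a vertex whose out-arcs in $D$ or whose $\varphi_0$-colour changed. We find these vertices by backward search and recompute their values, in time $\Delta^{O(r)}$ per change.
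\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:buckets}]
Let $s=\lceil n^{1/\ell}\rceil$. We partition $B$ into buckets $1,\dots,\ell$, each with its own $2d+1$ colours. At the $x$th insertion into $B$, let $i\le\ell$ be the largest index such that $s^{i-1}$ divides $x$. Move the new vertex and the contents of buckets $1,\dots,i-1$ into bucket $i$, and recolour that bucket from scratch. A removed vertex simply leaves its bucket. A new arc inside $B$ causes its tail to be reinserted, so the colouring stays proper.

The subgraph induced by a bucket is found by scanning out-arcs. Each of its subgraphs has a vertex of degree at most $2d$, so it can be coloured greedily in time $O(d)$ per vertex. Bucket $i$ holds at most $s^i$ vertices: for $i<\ell$ it is emptied once per $s^i$ insertions, and $s^\ell\ge n$. It is recoloured at most once per $s^{i-1}$ insertions. The amortised time is therefore $O(d\ell s)$.
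\end{proof}

\begin{thebibliography}{CNR23}

\bibitem[AY26]{AY}
S.~Assadi and H.~Yazdanyar.
Dynamic $(\Delta+1)$ vertex coloring with adaptive adversaries: Entropy compression to the rescue.
arXiv:2610.38787, 2026.

\bibitem[BCK+19]{BCK}
L.~Barba, J.~Cardinal, M.~Korman, S.~Langerman, A.~van Renssen, M.~Roeloffzen, and S.~Verdonschot.
Dynamic graph coloring.
\emph{Algorithmica}, 81(4):1319--1341, 2019.

\bibitem[BF99]{BF}
G.~S. Brodal and R.~Fagerberg.
Dynamic representations of sparse graphs.
In \emph{WADS}, pages 342--351, 1999.

\bibitem[BS80]{BS}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{J. Algorithms}, 1(4):301--358, 1980.

\bibitem[CNR23]{CNR}
A.~B.~G. Christiansen, K.~Nowicki, and E.~Rotenberg.
Improved dynamic colouring of sparse graphs.
In \emph{STOC}, 2023. arXiv:2211.06858.

\bibitem[CV86]{CV}
R.~Cole and U.~Vishkin.
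Deterministic coin tossing with applications to optimal parallel list ranking.
\emph{Information and Control}, 70(1):32--53, 1986.

\bibitem[GG24]{GG}
M.~Ghaffari and C.~Grunau.
Dynamic $O(\text{arboricity})$ coloring in polylogarithmic worst-case time.
In \emph{STOC}, 2024. arXiv:2410.19536.

\bibitem[GH26]{GH}
Y.~Gil and M.~M. Halld\'orsson.
Dynamic $(\Delta+1)$-coloring against an adaptive adversary: Faster, simpler, worst-case, and bounded recourse.
arXiv:2610.26182, 2026.

\bibitem[GL17]{GL}
M.~Ghaffari and C.~Lymouri.
Simple and near-optimal distributed coloring for sparse graphs.
In \emph{DISC}, pages 20:1--20:14, 2017.

\bibitem[GPS88]{GPS}
A.~V. Goldberg, S.~A. Plotkin, and G.~E. Shannon.
Parallel symmetry-breaking in sparse graphs.
\emph{SIAM J. Discrete Math.}, 1(4):434--446, 1988.

\bibitem[Gri92]{Gri}
A.~Griewank.
Achieving logarithmic growth of temporal and spatial complexity in reverse automatic differentiation.
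\emph{Optimization Methods and Software}, 1(1):35--54, 1992.

\bibitem[HNW20]{HNW}
M.~Henzinger, S.~Neumann, and A.~Wiese.
Explicit and implicit dynamic coloring of graphs with bounded arboricity.
arXiv:2002.10142, 2020.

\bibitem[SW18]{SW}
S.~Solomon and N.~Wein.
Improved dynamic graph coloring.
In \emph{ESA}, 2018. arXiv:1904.12427.

\end{thebibliography}

\end{document}
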